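\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\ZZ{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\ssq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A sharp Kneser theorem for $k$-sums in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of $k+l$ elements of an abelian group, where $2\le k\le l$, and let $k\wedge A$ be the set of sums of $k$ distinct elements of $A$. We prove that if $|A|$ exceeds an absolute constant and $k\wedge A$ has trivial stabilizer, then $|k\wedge A|\ge \min\{k(l-2),(k-1)(l+2)\}-1$. For every $k$, this is attained for infinitely many $l$. If $k$ is large and the group has at most one involution, the bound improves to $k(l-1)+1$, which is also sharp. Both results extend to arbitrary stabilizers. They strengthen, for large sets, the bound $|k\wedge A|\ge |A|$ of Girard, Griffiths and Hamidoune.
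\end{abstract}

\section{Introduction}

Let $A$ be a finite subset of an abelian group $G$. A \emph{$k$-sum} of $A$ is a sum of $k$ distinct elements of $A$, and $k\wedge A$ is the set of all $k$-sums. We write $|A|=n=k+l$ throughout. Since $l\wedge A$ is a translate of $-(k\wedge A)$, nothing is lost by assuming $k\le l$.

For $G=\ZZ_p$ with $p$ prime, the theorem of Dias da Silva and Hamidoune~\cite{DH} states that
\begin{equation}\label{dsh}
|k\wedge A|\ge \min\{p,\,kl+1\}.
\end{equation}
Du and Pan~\cite{DP} proved the same bound in finite abelian groups, with $p$ the least prime divisor of $|G|$. For an arbitrary abelian group, Girard, Griffiths and Hamidoune~\cite{GGH} proved that
\begin{equation}\label{ggh}
|k\wedge A|\ge |A|\qquad (1\le k\le l),
\end{equation}
except that $|2\wedge A|=|A|-1$ when $A$ is a coset of an elementary $2$-subgroup. They also described the cases of equality, and asked for an analogue of~\eqref{dsh} in general abelian groups. For cyclic groups this question goes back to Alon, Nathanson and Ruzsa~\cite{ANR}.

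Much of the later work concerns conditions under which $k\wedge A=G$; see Chen and Huang~\cite{CH} and Han and Ren~\cite{HR}. Bajnok~\cite{Baj} constructed sets with few $k$-sums from progressions of cosets. For $k=2$, Wang~\cite{Wang} recently proved a conjecture of Lev, which gives $|2\wedge A|\ge 2n-2-|\{x:2x=0\}|$ unless $2\wedge A=A+A$. When the number of summands is not prescribed, DeVos, Goddyn, Mohar and \v S\'amal~\cite{DGMS} proved a quadratic bound in terms of the stabilizer.

We bound $|k\wedge A|$, as in Kneser's theorem, in terms of the order of its stabilizer $\{x: x+k\wedge A=k\wedge A\}$. To see what to expect, let $H$ be a subgroup of order $d$ and form $A$ by filling the cosets $H,g+H,2g+H,\dots$ in turn. Then $|k\wedge A|\le F_d(k,l)+d$, where
\begin{equation}\label{defF}
F_d(k,l):=d\sum_{i=0}^{k-1}\left(\Big\lfloor \frac{l+i}{d}\Big\rfloor-\Big\lfloor \frac id\Big\rfloor\right)=kl-\min\{ab,(d-a)(d-b)\}
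\end{equation}
and $a,b$ are the remainders of $k,l$ modulo $d$. The two expressions agree for $k,l<d$, and change equally when $d$ is added to $k$ or to $l$. For $d=1$ we recover the quantity $kl+1$ of~\eqref{dsh}.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $A$ be a set of $k+l$ elements of an abelian group $G$, where $2\le k\le l$, and let $d$ be the order of the stabilizer of $k\wedge A$.
\begin{itemize}
\item[(i)] If $d\ge\min\{k,C\}$, then $|k\wedge A|\ge F_d(k,l)+d$.
\item[(ii)] If $|A|\ge C$, then $|k\wedge A|\ge F_d(k,l)+d-\max\{2k+2,\ l-2k+4\}$.
\item[(iii)] If $k\ge C$ and $G$ has at most one element of order $2$, then $|k\wedge A|\ge F_d(k,l)+d-k$.
\end{itemize}
In particular, if $|A|\ge C$ and $d=1$, then
\[|k\wedge A|\ge \min\{k(l-2),\,(k-1)(l+2)\}-1.\]
\end{theorem}

\begin{remark}
Each bound is attained. The following counts are immediate from~\eqref{ggh} and the pigeonhole principle.
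\begin{itemize}
\item Let $|H|=d$ be odd, $d\nmid k$, and $A=H\times\{0,\dots,t\}\ssq H\times\ZZ$. Then the stabilizer is $H$ and $|k\wedge A|=F_d(k,l)+d$.
\item Let $H$ be an elementary $2$-group of order $l+2\ge 4k$, and let $A\ssq H\times\ZZ$ consist of $H\times\{0\}$ and $k-2$ elements of $H\times\{1\}$. Then $k\wedge A$ is a union of $k-1$ cosets with one point removed, so $d=1$ and $|k\wedge A|=(k-1)(l+2)-1$.
\item Let $A=H\times\{0,\dots,t\}\ssq H\times\ZZ_{kt}$. If $H$ is an elementary $2$-group of order $k+2$, then $k\wedge A=G\setminus\{0\}$ has $k(l-2)-1$ elements. If $|H|=k$ is odd, then $k\wedge A$ has $k(l-1)+1$ elements. In both cases $d=1$.
\end{itemize}
The last example with $k=3$ and $t=1$ appears in~\cite{GGH}; see also~\cite{Baj}.
\end{remark}

We record two consequences in which the stabilizer does not appear. The first sharpens~\eqref{ggh}, and the second addresses the question of~\cite{ANR}.

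\begin{corollary}\label{cor}
(i) If $|A|$ is sufficiently large and $3\le k\le l$, then $k\wedge A$ is a coset of a subgroup or $|k\wedge A|\ge 2|A|-3$.

(ii) Let $C^2\le k\le l$ and $k+l\le m$, and put $\mu=\min_{d\mid m}(F_d(k,l)+d)$. The least value of $|k\wedge A|$ over all $(k+l)$-subsets of $\ZZ_m$ lies between $\mu-k$ and $\mu$. It equals $\mu$ if $\mu\le k(l-2)$.
\end{corollary}

The proof is phrased in terms of the \emph{defect}
\[\Delta(A,k):=F_d(k,l)+d-|k\wedge A|,\]
which is symmetric in $k$ and $l$ and is at most $kl$. For $k\le l$ we put $\Lambda(k,l)=\Lambda(l,k)=\max\{2k+2,l-2k+4\}$. When $k$ is bounded, we show that almost every element of $A$ may be allowed to repeat, and use results on unrestricted sums. When $k$ is large, we show that a positive defect forces $k\wedge A$ to be a progression of cosets, incomplete only at its two ends. An analysis of the ends gives the following reduction.

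\begin{proposition}\label{red}
There are constants $k_1,d_1$ such that, if $k_1\le k\le l$ and $\Delta(A,k)>0$, then one of the following holds.
\begin{itemize}
\item[(a)] There is a set $B\subsetneq A$ with $|B|=r+s$, $r\le k$ and $s\le l$, such that $r\wedge B$ has the same stabilizer as $k\wedge A$ and $\Delta(B,r)\ge\Delta(A,k)$. Moreover, if $r<k<s$, then
\[\Delta(B,r)\ge \Delta(A,k)+(k-r)\big(\tfrac34|B|-d\big).\]
\item[(b)] $d\le d_1$ and $\Delta(A,k)\le k$.
\item[(c)] $d=1$, $G$ contains $\ZZ_2^2$, and $\Delta(A,k)\le\Lambda(k,l)$.
\end{itemize}
\end{proposition}

Section~\ref{sec:bounded} treats bounded $k$. In Section~\ref{sec:prog} we find the progression, and in Section~\ref{sec:red} we prove Proposition~\ref{red}. Theorem~\ref{main} and Corollary~\ref{cor} are deduced in Section~\ref{sec:main}, and Section~\ref{sec:conc} discusses what remains open.

\section{A bounded number of summands}\label{sec:bounded}

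We use the following standard results, together with the Pl\"unnecke--Ruzsa inequalities and the triangle removal lemma; see~\cite{TV}.
\begin{itemize}
\item (Kneser) If $0\in P$ and the $j$-fold sumset satisfies $|jP|<(j+1)|P|/2$, then $jP=\langle P\rangle$.
\item (Kemperman--Scherk) If some element of $X_1+\dots+X_j$ has a unique representation, then $|X_1+\dots+X_j|\ge\sum|X_i|-j+1$.
\item (DeVos--Goddyn--Mohar~\cite{DGM}) Let $M$ be a sequence of at least $k$ terms, let $\Sigma$ be the set of sums of $k$ of its terms, and let $K$ be the stabilizer of $\Sigma$. If $m_Q$ terms lie in the coset $Q$, then $|\Sigma|\ge |K|\big(1-k+\sum_{Q\in G/K}\min\{k,m_Q\}\big)$.
\end{itemize}
We also use without comment that if $X$ and $Y$ lie in cosets of $H$ and $|X|+|Y|>|H|$, then $X+Y$ is a coset of $H$.

\begin{lemma}\label{large}
If $d\ge\min\{k,l\}$, then $\Delta(A,k)\le0$.
\end{lemma}

\begin{proof}
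We may assume $k\le d$. Write $n=qd+t$ with $0\le t<d$. A coset $Q$ of the stabilizer contains at most $d$ elements of $A$, so concavity gives $\sum_Q\min\{k,|A\cap Q|\}\ge qk+\min\{k,t\}$. By~\eqref{defF},
\begin{equation}\label{Fsmall}
F_d(k,l)+d=d\,(1-k+qk+\min\{k,t\}).
\end{equation}
The DeVos--Goddyn--Mohar theorem now gives the result.
\end{proof}

The next lemma is a weak form of known covering results (see~\cite{HR}).

\begin{lemma}\label{dense}
Let $B$ lie in a coset of a subgroup $H$ of order $h$.
\begin{itemize}
\item[(i)] If $|B|\ge(\frac12+c)h$ and $h$ is large in terms of $c>0$, then $j\wedge B$ is a coset of $H$ for $3\le j\le|B|-3$.
\item[(ii)] If $|B|>3h/4$, then $2\wedge B$ is a coset of $H$, unless $H$ is an elementary $2$-group, in which case exactly one element is missing.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $B\ssq H$. In (i), each $z\in H$ is the sum of at least $ch^2$ ordered triples from $B$. At most $3h$ of these have a repeated entry, and at most $3h$ contain a given element. So there are $\Omega(h)$ disjoint $3$-subsets with sum $z$. Keep each element of $B$ independently with probability $1/3$. With high probability the resulting set $W$ has $3\wedge W=H$ and $|W|\le|B|/2$. This proves (i) for $j\le|B|/2$, and symmetry gives the rest.

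In (ii), each $z\in H$ has more than $h/2$ representations $x+y$. At most $h/2$ of them have $x=y$, unless $H$ is an elementary $2$-group and $z=0$.
\end{proof}

The idea of comparing restricted and unrestricted sums by means of Roth's theorem, used below, goes back to Schoen~\cite{Sch}; see also Sanders~\cite{San}.

\begin{proposition}\label{bounded}
Fix $k\ge2$. If $n$ is large, then $\Delta(A,k)\le l-2k+4$. If $G$ has at most one element of order $2$, then $\Delta(A,k)\le o(n)$.
\end{proposition}

\begin{proof}
Put $S=k\wedge A$ and assume $\Delta(A,k)>0$. Then $d<k$ and $|S|\le kn$. Fixing $k-2$ summands shows that $|A+A|=O(n)$, so $A-A$ and $A+A-A$ also have size $O(n)$. Let $\eps>0$ be small in terms of $k$, and let $\delta>0$ be small in terms of $\eps$.

Call $a\in A$ \emph{free} if $2a$ is the sum of each of $k$ disjoint pairs in $A$. Call a coset $Q$ of $\{x:2x=0\}$ \emph{heavy} if $|A\cap Q|\ge\delta n$. Let $E$ be the set of elements of $A$ which are neither free nor in a heavy coset. Form a tripartite graph with vertices $x\in A$, $y\in A-A$ and $w\in A+A-A$, in which $xy$, $xw$ and $yw$ are edges when $x-y$, $2x-w$ and $w-2y$ respectively lie in $E$. A triangle is determined by $x$ and a solution of $2a=b+c$ in $E$, so there are at most $n^2(\delta n+2k)$ triangles. The $n|E|$ triangles $(x,x-a,2x-a)$ with $a\in E$ are edge-disjoint. The removal lemma therefore gives $|E|\le\eps n$.

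For each heavy $Q$, define a graph $\Gamma_Q$ on $A$ by joining distinct $y,y'$ when $y+(A\cap Q)$ and $y'+(A\cap Q)$ share at least $2k+2$ elements. In that case there are $k+1$ disjoint pairs $\{b,c\}\ssq A\cap Q$ with $y-y'=b-c$, that is, with
\begin{equation}\label{swap}
2a+y=b+c+y'\qquad\text{for all }a\in Q.
\end{equation}
These translates have size at least $\delta n$ and lie in $A+A$, so $\Gamma_Q$ has bounded independence number. Starting from $A\setminus E$, repeatedly delete a vertex with at most $k$ remaining neighbours in some $\Gamma_Q$. The vertices deleted on account of $Q$ induce a $(k+1)$-colourable subgraph of $\Gamma_Q$, so their number is bounded. The set $R$ which remains has $|R|\ge(1-2\eps)n$.

Call a sum of $k$ elements of $A$ \emph{admissible} if only elements of $R$ are repeated.\medskip

\textbf{Claim.} An admissible sum lies in $S$, unless it has exactly two terms in $R$ and these are equal and lie in a heavy coset.\medskip

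\textit{Proof of Claim.} Suppose that the sum is not of the exceptional form and that a non-free element $a$ is repeated. Then $a$ lies in a heavy coset, and there is a third term $y\in R$. Use~\eqref{swap} to replace $a,a,y$ by three distinct new elements $b,c,y'$ with $y'\in R$. The number of distinct terms increases, and $y'$ can serve as third term in the next step. When only free elements are repeated, replace pairs of equal terms by new pairs one at a time. This proves the claim.\medskip

Suppose first that all admissible sums lie in $S$. This is the case if $G$ has at most one element of order $2$, since no coset is then heavy. Apply the DeVos--Goddyn--Mohar theorem to $A$ with each element of $R$ repeated $k$ times. We obtain $|S|\ge k|R|-k^2$, so $\Delta(A,k)\le2k\eps n+O(1)$, as required.

Otherwise we may translate $A$ so that $0\in R$ and $z=x_1+\dots+x_{k-2}\notin S$ for some $(k-2)$-set $X=\{x_1,\dots,x_{k-2}\}\ssq A\setminus R$. Put
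\[T=(R+R)+(R\cup\{x_1\})+\dots+(R\cup\{x_{k-2}\}).\]
By the claim, $|T\setminus S|\le1/\delta$, and $z$ has a unique representation in this sum of $k-1$ sets. Hence $|T|\ge|R+R|+(k-2)|R|$. We may assume $|S|\le(k-1)n+O(1)$, so that $|R+R|\le(1+\frac1{10k})|R|$. Thus $H=R+R$ is a subgroup, and $T=H+\sum_i\{0,x_i\}$ consists of at least $k-1$ cosets of $H$. As $0\notin2\wedge R$, Lemma~\ref{dense} gives $2\wedge R=H\setminus\{0\}$ and $j\wedge R=H$ for $3\le j\le k$.

Suppose there is $y\in A\setminus(H\cup X)$. Each coset in $T\cup(T+y)$ contains at least $|R|-1$ elements of $S$. There are therefore fewer than $k$ such cosets, and $T+y=T$. So $z-y-\sum_{x\in X'}x\in H$ for some $X'\subsetneq X$. This element is non-zero if $|X'|=k-3$, so in every case it lies in $(k-1-|X'|)\wedge R$. Then $z\in S$, a contradiction.

Hence $A\ssq H\cup X$, which gives $|H|\ge l+2$ and $S=T\setminus\{z\}$. So $d=1$ and $|S|\ge(k-1)(l+2)-1$, that is, $\Delta(A,k)\le l-2k+4$.
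\end{proof}

\section{Finding a coset progression}\label{sec:prog}

Following Erd\H os and Heilbronn~\cite{EH} and Olson~\cite{Ols}, we build sets of sums greedily using the subadditive function $\lambda_X(x)=|(X+x)\setminus X|$. Averaging $|(x+P)\cap X|$ over $x\in X$ shows that
\begin{equation}\label{avg}
\text{if $\lambda_X\le|X|/10$ on $P$, then $X$ contains at least $9/10$ of a translate of $P$.}
\end{equation}

\begin{lemma}\label{greedy}
Given an integer $t\ge2$, $\theta>0$ and $0<\eta\le1/2$, there is a constant $c(t,\theta,\eta)$ with the following property. Let $\kappa\ge1$ and $\tau=20t\kappa/\theta+c(t,\theta,\eta)$. Let $|B|=m\ge4\tau$, and suppose that $|j\wedge W|\le\kappa m$ whenever $W\ssq B$, $|W|\le m/2$ and $j\le\tau$. Then there exist
\begin{itemize}
\item disjoint sets $W_1,\dots,W_t\ssq B$ with $|W_i|\le m/(4t)+\tau$ and $\sum|W_i|\le m/2$,
\item non-empty sets $X_i\ssq j_i\wedge W_i$ with $j_i\le\tau$,
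\item a set $B'\ssq B$ with $|B\setminus B'|\le\tau$, and a number $0<\mu\le\eta$,
\end{itemize}
such that $\mu\min_i|X_i|\le\theta m$, and $\lambda_{X_i}\le\mu|X_i|$ on $B'-B'$ for every $i$.
\end{lemma}

\begin{proof}
Start with disjoint sets $B_i\ssq B$ of size $\lfloor m/(4t)\rfloor$ and with $\Sigma_i=\{0\}$. At each stage put
\[X_i=B_i+\Sigma_i,\qquad \Pi=(|X_1|\cdots|X_t|)^{1/t},\qquad \mu=\min\{\eta,\theta m/\Pi\}.\]
Assign each $x\in X_i$ to one $b\in B_i$ with $x\in b+\Sigma_i$. Call $b\in B_i$ \emph{loaded} if it receives more than $\mu|X_i|/10$ elements. Let $B'$ be the set of elements of $B$ which are neither loaded nor marked.

Suppose $\lambda_{X_i}(a-b)>\mu|X_i|$ for some $i$ and some $a,b\in B'$. Mark $a$ and $b$, remove them from any $B_j$ containing them, and replace $\Sigma_i$ by $\Sigma_i+\{a,b\}$. This multiplies $\Pi^t$ by at least $(1+3\mu/5)(1-\mu/5)\ge1+\mu/3$. So $\Pi$ increases by at least $\min\{\eta\Pi,\theta m\}/(4t)$.

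Let $W_i$ consist of $B_i$ and the pairs used in $\Sigma_i$. Initially $\Pi\ge m/(8t)$, and during the first $\tau/2$ steps $\Pi\le\kappa m$. Hence the process stops after at most $4t\kappa/\theta+O_{t,\theta,\eta}(1)$ steps. At most $10t/\mu\le10t(1/\eta+\kappa/\theta)$ elements are then loaded, and the lemma follows.
\end{proof}

\begin{lemma}\label{periodic}
There is an absolute constant $C_0$ with the following property. Let $\kappa\ge1$, and suppose that $|j\wedge B|\le\kappa|B|$ for some $j\in[C_0\kappa,|B|-C_0\kappa]$. Then one subgroup, of order at least $|B|-C_0\kappa$, stabilizes $i\wedge B$ for every $i$ in this interval.
\end{lemma}

\begin{proof}
Put $m=|B|$. We may assume $j\le m/2$, and then Lemma~\ref{greedy} applies with $t=2$ and $\theta=\eta=1/100$. Here $\tau\le c_0\kappa$ for an absolute integer $c_0$. Put $P=B'-B'$ and $J=\lfloor1/(10\mu)\rfloor$. By~\eqref{avg}, each $X_i$ contains $9/10$ of a translate of $JP$. In particular $|JP|\le m/(90\mu)<J|P|/2$, so $JP=\langle P\rangle$. Thus $B'$ lies in a coset of the subgroup $\langle P\rangle$, whose order is at most $2\kappa m$, and $X_1+X_2$ contains a coset of $\langle P\rangle$.

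Now choose a coset $Q$ of a finite subgroup $K$ to minimize $|B\setminus Q|+5c_0|Q|/m$. By the above, the minimum is $O(\kappa)$. So $B_0=B\cap Q$ has at least $m/2$ elements if $C_0$ is large. Repeat the first paragraph for $B_0$, with $\kappa_0=|Q|/|B_0|\le2|Q|/m$. It gives a coset $Q'\ssq Q$ missing at most $2c_0|Q|/m$ elements of $B_0$. By minimality, $Q'=Q$.

Hence $j_0\wedge W$ is a coset of $K$ for some $j_0=O(\kappa)$ and some $W\ssq B_0$ with $|W|\le|B_0|/2$. By symmetry, $i\wedge B_0$ is a coset of $K$ for all $j_0\le i\le|B_0|-j_0$. If $C_0$ is large, every subset of $B$ with size in the given interval contains at least $j_0$ elements of $B_0$ and omits at least $j_0$. So $K$ is the required subgroup.
\end{proof}

We need some terminology. Let $H$ be a subgroup of finite order $h$, let $g\in G$, and let $N\le\infty$ be the order of $g$ modulo $H$. A \emph{progression of length $E$} is a translate of $H+\{0,\dots,E-1\}g$. A \emph{levelling} of $B$ is a map $\phi:B\to\ZZ$ with $x\in\phi(x)g+H$ for all $x\in B$. Its fibres $B_i=\phi^{-1}(i)$ are the \emph{levels}. The \emph{height} of a subset is the sum of $\phi$ over it. A height $\sigma$ is \emph{full} for $j\wedge B$ if the sums of the $j$-subsets of height $\sigma$ fill $\sigma g+H$.

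Let $D_j(B)$ be the difference between the greatest and least heights of $j$-subsets. If $L_i$ elements have $\phi\le i$, then
\[D_j(B)=\sum_i\psi_i,\qquad\text{where }\psi_i=\min\{j,\,|B|-j,\,L_i,\,|B|-L_i\}.\]
We call $\psi_i$ the \emph{weight} of the cut between levels $i$ and $i+1$. Order $B$ by level. We can \emph{slide} from the lowest $j$-subset to the highest by repeatedly replacing an element by its successor. Each step raises the height by at most the largest gap between consecutive non-empty levels.\medskip

From now until the end of Section~\ref{sec:red}, we consider a sequence of pairs $(A,k)$, in varying groups, with $k\le l$, $k\to\infty$ and $\Delta(A,k)>0$. Put $S=k\wedge A$. By Lemma~\ref{large},
\begin{equation}\label{standing}
d<k\qquad\text{and}\qquad|S|<kl+d.
\end{equation}
We translate $A$ and pass to subsequences freely. Implied constants may depend on the sequence.

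\begin{proposition}\label{coarse}
There exist $H$, $g$ and a levelled set $A'\ssq A$ with $|A\setminus A'|=o(k)$ such that the following hold, where $D'=D_k(A')$.
\begin{itemize}
\item[(i)] Every coset of $H$ misses at least $(1-o(1))k$ elements of $A$.
\item[(ii)] $|\phi|=o(kl/h)$ on $A'$.
\item[(iii)] $hD'+h\min\{D',\|x\|\}\le(1+o(1))kl$ for all $x\in A$. Here $\|x\|$ is the least $|j|$ with $x\in jg+H$, and is infinite if there is no such $j$.
\end{itemize}
\end{proposition}

We use the following case of the theorem of Tao and Vu on iterated sumsets~\cite{TVJ}. There is an absolute integer $C_1$ such that, if $J^2|P|\ge C_1|JP|$, then $x+U\ssq JP\ssq x'+C_1U$ for some $x,x'$ and some $U=H+\{-M_0,\dots,M_0\}g$, where $H$ is a finite subgroup and $M_0\ge0$.

\begin{proof}
\textbf{Step 1: cosets containing most of $A$.} Let $0<c<1$. Then
\begin{equation}\label{nocoset}
\text{a coset $Q$ with $|Q|\le ckn/(2C_0)$ misses more than $(1-c)k$ elements of $A$.}
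\end{equation}
Otherwise $|A\cap Q|\ge l+ck$, and every $k$-subset of $A$ contains at least $ck$ elements of $A\cap Q$ and omits at least $ck$. Lemma~\ref{periodic}, applied to $A\cap Q$, then gives $d\ge l$, contrary to~\eqref{standing}.

Suppose that, along some subsequence, a coset $Q_0$ of size $O(kn)$ contains all but $o(k)$ elements of $A$. Pass to subsequences and proper subcosets with the same property for as long as possible. By~\eqref{nocoset} this stops after finitely many steps, and we put $A_0=A\cap Q_0$. If there is no such subsequence, put $A_0=A$. Below, $k'$ ranges over $[k-|A\setminus A_0|,k]$. The following cannot hold along any subsequence.
\begin{itemize}
\item[$(*)$] Some coset of a subgroup $K$ contains all but $o(k)$ elements of $A$, and $k'\wedge A_0$ contains a coset of $K$ for every $k'$.
\end{itemize}
Indeed, we would have $|K|\le|S|$, so $Q_0$ exists. Its subgroup contains $K$, and equals $K$ by minimality. Then every $k'\wedge A_0$ is a coset of $K$, so $K$ stabilizes $S$. This contradicts $d<k$.\medskip

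\textbf{Step 2: short progressions.} Apply Lemma~\ref{greedy} to $A_0$ with $\kappa=2k$, $\theta=t^2$ and $\eta=t^{-3}$, where $t$ is even and tends to infinity so slowly that $\tau=o(k)$. Call the resulting set $A'$, and assume $0\in A'$. Put $P=A'-A'$ and $J=\lfloor1/(100C_1\mu)\rfloor$. Then $\lambda_{X_i}\le|X_i|/10$ on $10C_1JP$. By~\eqref{avg}, $|JP|=O(\theta Jn)=o(J^2|P|)$.

The theorem of Tao and Vu now gives $U$ with $2U\ssq2JP$ and $JP\ssq2C_1U$. With $M=2C_1M_0$, this means that
\[JP\ssq H+\{-M,\dots,M\}g\qquad\text{and}\qquad V:=H+\{-5M,\dots,5M\}g\ssq10C_1JP.\]
If $V$ contained a subgroup containing $P$, then $X_1+X_2$ would contain a coset of that subgroup by~\eqref{avg}, and $(*)$ would hold. Hence $N>10M$ and $P\not\ssq H$. Note also that $\langle P\rangle=H+\langle g\rangle$.

Each $x\in JP$ therefore has a unique level $\phi(x)\in[-M,M]$, and this levels $A'$. By induction, $\phi(ix)=i\phi(x)$ for $x\in P$ and $1\le i\le J$. So $M\ge J\to\infty$. Since $|V|\le2|S|$, we get $h=o(kn)$, and (i) follows from~\eqref{nocoset}.

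Each $X_i$ contains $9/10$ of a translate of $V$, and $|V\cap(z-V)|\ge\frac9{10}|V|$ for $z\in H+\{-M,\dots,M\}g$. So $X_{2i-1}+X_{2i}$ contains a progression of length $2M+1$. Thus there are $t/2$ disjoint sets $W\ssq A_0$, each of size $o(n)$, such that $j\wedge W$ contains such a progression for some $j=o(k)$.\medskip

\textbf{Step 3: long progressions.} Choose one of the sets $W$ at random. The expected proportion of any given set lying in $W$ is at most $2/t$. Apply this to both sides of every cut of $A'$. It follows that, for some $W$, we have $D_{k'-j}(A'\setminus W)\ge(1-o(1))D_k(A')$ for all $k'$. Sliding in $A'\setminus W$ shows that $k'\wedge A_0$ contains a progression of length $(1-o(1))D_k(A')$. Its cosets are distinct, since $(*)$ fails for $K=H+\langle g\rangle$. Hence $hD_k(A')\le(1+o(1))kl$.

Now delete the $\lceil\sqrt k\rceil$ lowest and the $\lceil\sqrt k\rceil$ highest elements of $A'$. The remaining levels differ by $O(\sqrt k\,l/h)$. Translate again so that $0\in A'$ and $\phi(0)=0$. This gives (ii), and also (iii) for $x\in A'$.

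Let $x\in A\setminus A'$. Repeat the argument with $A'\setminus\{0\}$ and $k'-1$, choosing $W$ to avoid $0$ and $x$. We find that $k'\wedge(A_0\cup\{x\})$ contains $I+\{0,x\}$, where $I$ is a progression of length $E=D'-o(kl/h)$ with $E<N$. If $\|x\|\ge E$, the two translates are disjoint. Otherwise $x\in\langle P\rangle$, so $x\in A_0$, and their union is a progression of length $E+\|x\|$. Its cosets are again distinct because $(*)$ fails. In both cases (iii) follows from~\eqref{standing}.
\end{proof}

\section{Proof of Proposition~\ref{red}}\label{sec:red}

Consider a levelled set of size $k+l$, with $1\le k\le l$ and level sizes $n_i\le h$. Let $p$ be the level of its $k$th lowest element. Let $u$ and $v$ be the numbers of elements below and above level $p$, and put
\[r=k-u\ge1,\qquad s=l-v\ge0,\qquad\text{so that}\quad n_p=r+s.\]
Define $q,u',v',r',s'$ in the same way for the reversed order. Then $p\le q$, and $p<q$ exactly when $v\ge k$. We write $x_+=\max\{x,0\}$.

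\begin{lemma}\label{ineq}
For such a set, let $D=\sum\psi_i$ and let $d$ be any divisor of $h$. Then
\begin{align}
2(hD-kl)&=\sum_i(h-n_i)(\psi_{i-1}+\psi_i)-rs-r's',\label{trap}\\
hD&\ge F_d(k,l)-F_d(r,s)+u(h-n_p-d+1)_+,\label{pivd}\\
hD&\ge kl-rs+u(h-n_p),\label{piv}\\
hD&\ge kl-rs+k(h-n_{p+1})-h(k-v)_+.\label{hole}
\end{align}
\end{lemma}

\begin{proof}
The function $\min\{k,x,k+l-x\}$ has integral $kl$ over $[0,k+l]$. The trapezoidal rule with nodes $L_i$ loses $rs/2$ at the corner $x=k$ and $r's'/2$ at the corner $x=l$. So $\sum n_i(\psi_{i-1}+\psi_i)=2kl-rs-r's'$, which is~\eqref{trap}.

Let $\nu(x,z)$ count the pairs $(i,j)\in[1,x]\times[1,z]$ with $i\equiv j\pmod h$. By~\eqref{defF}, we have $0\le F_d(x,y+1)-F_d(x,y)\le d\lceil x/d\rceil$. It follows that
\begin{equation}\label{incr}
F_d(x,y+z)-F_d(x,y)\le h\nu(x,z).
\end{equation}
Indeed, adding $h$ to $x$ or to $z$ changes both sides equally, and for $x,z<h$ the left side is at most $\min\{hz,hx\}$. The case $d=1$ gives $h\nu(x,z)\ge xz$.

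Since levels have at most $h$ elements,
\[D\ge\sum_{j\ge0}\min\{k,(v-jh)_+\}+\sum_{j\ge0}(u-jh)_+.\]
The first sum is at least $\nu(k,v)-\sum_{j\ge1}(k-jh)_+$. As $k=u+r$, we obtain
\begin{equation}\label{Dnu}
D\ge\nu(k,v)+\sum_{j\ge0}\min\{h-r,(u-jh)_+\}=\nu(k,v)+\nu(h-r,u).
\end{equation}
Now $F_d(k,l)-F_d(k,s)\le h\nu(k,v)$ by~\eqref{incr}. Also $F_d(k,s)-F_d(r,s)$ is at most both $h\nu(s,u)$ and $u(s+d-1)$, while $h\nu(h-r,u)$ is at least both $h\nu(s,u)$ and $u(h-r)$. This proves~\eqref{pivd}, and $d=1$ gives~\eqref{piv}.

Finally, adding $h-n_{p+1}$ elements to level $p+1$ increases $D$ by at most $(k-v)_+$. So~\eqref{hole} follows from~\eqref{piv}, which depends only on the level sizes.
\end{proof}

When we apply this lemma to $D_j(B)$ with $j>|B|/2$, we first replace $j$ by $|B|-j$. This does not change the weights.

\begin{lemma}\label{middle}
The levelling of Proposition~\ref{coarse} extends to $A$ in such a way that, with $D=D_k(A)$,
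\begin{equation}\label{tight}
hD\le kl+O(h),
\end{equation}
and every height between the two extreme heights, and at distance more than a constant $C_2$ from both, is full for $k\wedge A$. Moreover, $h\le(1+o(1))l$ and the stabilizer of $S$ lies in $H$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the largest levels.} In this step the notation of Lemma~\ref{ineq} refers to $A'$. If level $i$ contains a median element, then $\psi_{i-1}+\psi_i\ge(1-o(1))k$ by Proposition~\ref{coarse}(i). Thus $D'\ge(1-o(1))k$. Since $hD'\le(1+o(1))kl$, we get $h\le(1+o(1))l$. Put $h_1=\max n_i$ and $h_2=\max(n_i+n_{i+1})$. By~\eqref{trap},
\begin{equation}\label{first}
(2-o(1))kl\le h_2D'+rs+r's'\le h_2D'+2kh_1.
\end{equation}
We claim that there is a constant $c>0$ such that $h_1D'\ge(\frac12+2c)kl$ and such that, if $h=\Omega(n)$, two adjacent levels have at least $ck$ elements each.

If the first assertion fails, the right side of~\eqref{first} is at most $(4+o(1))h_1D'\le(2+o(1))kl$. Asymptotic equality holds throughout, so $D'\sim k$. If the second fails, then $h_2\le h+o(k)$. Also $D'\ge(2-o(1))k$, because either the median level or both its neighbours have $o(k)$ elements. The right side of~\eqref{first} is then at most $(2+o(1))hD'$. Again equality holds throughout, and $D'\sim2k$.

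In both cases $h_1\sim l/2$ and $rs\sim r's'\sim kh_1$. This forces $r\sim r'\sim k$, $s\sim s'\sim h_1$ and $k=o(n)$. Every cut between $p$ and $q$ has weight $k$. So in the first case no level lies between $p$ and $q$, and in the second at most one does, and it has $o(k)$ elements. Hence every $k$-subset of $A$ has at least $k/3$ elements in $A'_p$ or in $A'_q$. Lemma~\ref{periodic}, applied to these two sets with $\kappa=O(1)$, gives two subgroups of bounded index in $H$. Their intersection has order $\Omega(n)$ and stabilizes $S$, contrary to $d<k$. The claim follows.\medskip

\textbf{Step 2: the extension.} By the claim and Proposition~\ref{coarse}, we have $h_1\ge(\frac12+c)h$, and $\phi$ extends to $A$ with
\begin{equation}\label{range}
|\phi|\le(\tfrac12-c)kl/h.
\end{equation}
Fix a sufficiently small constant $\eps>0$. Let $Y^-$ and $Y^+$ consist of the $\lceil\eps k\rceil$ lowest and the $\lceil\eps k\rceil$ highest elements of $A$, and let $B$ be the rest. Then $|\phi|=o(kl/h)$ on $B$.

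Call the levels from $\min_B\phi$ to $\max_B\phi$ \emph{central}, and let $m$ be their number. By Proposition~\ref{coarse}(i), $m\ge2$. A cut between central levels has weight at least $\eps k/2$ in both $A'$ and $A$, so $m=O(n/h)$. Call a central level \emph{poor} if it has fewer than $9h/10$ elements of $A$, and let $\beta$ be the number of poor levels. If $h=o(n)$, then~\eqref{trap} for $A'$ gives $\beta=o(n/h)$.

Let $k-\lceil\eps k\rceil\le j\le k$. By~\eqref{trap}, $hD_j(B)\ge(1-O(\eps))kl-kh$. The median level gives $D_j(B)\ge(1-O(\eps))k$. Together these yield
\begin{equation}\label{core}
D_j(B)\ge(\tfrac12-\tfrac c2)kl/h.
\end{equation}

\textbf{Step 3: full heights for $j\wedge B$.} We show that all heights in the range of $j\wedge B$ are full, apart from those within $O(\beta+1)$ of an extreme.

Suppose $h=\Omega(n)$, so that $m=O(1)$. Reserve $m$ elements of $B$ in each of the two adjacent levels of Step 1. The $m$-subsets of this reserve take $m+1$ consecutive heights. Reserve six more elements in a level of $B$ of size at least $(\frac12+\frac c2)h$. Always use three of these and never the other three, and slide in the rest of $B$. Every height, apart from $O(1)$ at each end, is attained in this way. It is full by Lemma~\ref{dense}(i).

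Suppose $h=o(n)$. Let $i_0$ be the level of the $j$th lowest element of $B$. Let $W$ be the union of the levels $i_0+1,\dots,i_0+\omega$, where $\omega=\lfloor\gamma n/h\rfloor$ and $\gamma$ is a small constant. Every integer in $[2i_0+2\beta+4,\ 2i_0+2\omega-2\beta-2]$ is the sum of the indices of two distinct levels of $W$ which are not poor. It is therefore a full height for $2\wedge W$. Slide the other $j-2$ summands in $B\setminus W$. The steps are at most $\omega+\beta+1$, and $\beta=o(\omega)$. So we obtain an interval of full heights starting within $O(\beta+1)$ of the least height.

The highest $j$-subset of $B$ has at most $4\gamma k$ elements in $W$: it has none if $k\le n/4$, and in any case $|W|\le\gamma n$. So the interval reaches to within $(4\gamma k+2)m$ of the greatest height. By~\eqref{core} it passes the midpoint when $\gamma$ is small. The reversed order gives the other half.\medskip

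\textbf{Step 4: full heights for $k\wedge A$.} For $Y\ssq Y^-$ or $Y\ssq Y^+$, adjoining $Y$ to the $(k-|Y|)$-subsets of $B$ gives an interval of full heights. Pass from $Y^-$ to $\emptyset$ to $Y^+$ one element at a time. By~\eqref{range} and~\eqref{core}, consecutive intervals overlap. So all heights are full, apart from those within $O(\beta+1)=o(D)$ of an extreme.

Let $I\ssq S$ be the resulting progression. Since $d<k$, we have $S\ne H+\langle g\rangle$, so the cosets of $I$ are distinct. Suppose that $x\notin H$ stabilizes $S$. As $S$ meets at most $D+1$ cosets, $I$ and $I+x$ overlap. Then $I+\langle x\rangle=H+\langle g\rangle$, which is impossible. So the stabilizer lies in $H$.

Finally, $|I|\le|S|<kl+h$ gives $hD\le kl+O((\beta+1)h)$, while~\eqref{trap} gives $2(hD-kl)\ge\eps\beta kh/20-2kh$. Since $k\to\infty$, we conclude that $\beta=O(1)$.
\end{proof}

It remains to examine the two ends of the progression.

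\begin{proof}[Proof of Proposition~\ref{red}]
It suffices to show that every sequence as in Section~\ref{sec:prog} has a subsequence on which (a) holds, or (c) holds, or $d=O(1)$ and $\Delta(A,k)\le k$. Level $A$ by Lemma~\ref{middle}. The notation of Lemma~\ref{ineq} now refers to $A$. Since $S\ne H+\langle g\rangle$, any run of consecutive full heights has fewer than $N$ terms. If $h=O(1)$, then $d=O(1)$ and $|S|\ge hD-O(1)\ge kl-O(1)$ by~\eqref{piv}, so (b) holds. We therefore assume $h\to\infty$.

Let $Z_e$ be the set of sums of the $k$-subsets whose height exceeds the least height by $e$. Thus $Z_0$ is a translate of $r\wedge A_p$, and $Z_e$ is a union of translates of sets $i\wedge A_p$ with $|i-r|\le e$. If $e\le\min\{r,n_{p+1}\}$, then
\begin{equation}\label{Ze}
Z_e\ \text{ contains a translate of }\ (r-e)\wedge A_p+e\wedge A_{p+1}.
\end{equation}
By Proposition~\ref{coarse}(i),
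\begin{equation}\label{wt}
\psi_{p-1}+\psi_p=u+\min\{k,v\}\ge(1-o(1))k.
\end{equation}
Call the lower end \emph{clean} if $Z_e$ is a full coset for $1\le e\le C_2$, and \emph{complete} if this also holds for $e=0$. Call it \emph{dense} if $\lim n_p/h>1/2$, and \emph{sparse} otherwise. The same terms, and the next two claims, apply to the upper end.\medskip

\textbf{Claim 1.} A dense end is clean. If moreover $r=O(1)$, then $n_p\sim h$.\medskip

\textit{Proof of Claim 1.} Suppose $s=O(1)$. Since $k-v\le s$, \eqref{hole} and~\eqref{tight} give $n_{p+1}\sim h$. The end is then clean by~\eqref{Ze} and~\eqref{ggh}.

Suppose $r=O(1)$. Then $u\sim k$, and~\eqref{piv} gives $n_p\sim h$. Also $n_{p-1}\to\infty$, since otherwise level $p-1$ would contribute $(2-o(1))kh$ to~\eqref{trap}, whereas $rs+r's'\le kh+O(h)$. For $1\le e\le C_2$, the set $Z_e$ contains a translate of $(r+e)\wedge A_p-e\wedge A_{p-1}$. The first of these sets misses at most one element of its coset by Lemma~\ref{dense}, and the second has at least two elements. So $Z_e$ is full.

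Suppose $r,s\to\infty$. By Lemma~\ref{dense}, each $Z_e$ with $e\le C_2$ is full or empty. It can be empty only if both $n_{p-1}$ and $n_{p+1}$ are less than $C_2$. By~\eqref{wt}, these two levels then contribute at least $(2-o(1))kh$ to~\eqref{trap}, so $rs\sim r's'\sim kh$. Hence $k=o(h)$, and the upper end is also dense with $r',s'\to\infty$. But then $H$ stabilizes $S$, contrary to $d<k$. This proves Claim 1.\medskip

\textbf{Claim 2.} If the lower end is sparse, then $p<q$, $r\ge k/3$ and $n_{p+1}\ge h-s-o(h)$. If in addition it is not clean, then $k=o(h)$.\medskip

\textit{Proof of Claim 2.} By~\eqref{piv} and~\eqref{tight}, $u(h-n_p)\le rs+O(h)$. Since $rs\le rn_p$, this gives $r\ge k/3$. Since $rs\le n_p^2/4$, it also gives $u\le(\frac18+o(1))h$. If $p=q$, the same bound holds for $v=u'$, so $n\le(\frac34+o(1))h$. This contradicts $h\le(1+o(1))l$. Thus $v\ge k$, and~\eqref{hole} gives $k(h-n_{p+1})\le ks+O(h)$.

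If the end is not clean, then $h-n_{p+1}\ge n_p-2$ by~\eqref{Ze} and~\eqref{ggh}. Hence $k(r-2)=O(h)$, which proves Claim 2.\medskip

Up to reversing the order, there are three cases.\medskip

\textbf{Case I.} The upper end is complete and the lower end is clean. Then $N>D$, and $S$ is the disjoint union of $Z_0$ and $D$ cosets of $H$. Put $B=A_p$. The sets $S$ and $r\wedge B$ have the same stabilizer, and~\eqref{pivd} gives
\[\Delta(B,r)\ge\Delta(A,k)+(k-r)(h-|B|-d+1)_+.\]
This is (a), unless the lower end is dense and $r<k<s$. In that situation $\Delta(B,r)>0$, so $d<r$ by Lemma~\ref{large}, and $Z_0$ is not full. By Lemma~\ref{dense} and Claim 1, it follows that $r=2$, $d=1$, $H$ is an elementary $2$-group and $|Z_0|=h-1$. As $h\ge s+2>k$, \eqref{Dnu} gives $hD\ge kv+(k-2)h$. Hence
\[|S|\ge kv+(k-1)(s+2)-1\ge(k-1)(l+2)-1,\]
and (c) holds.\medskip

\textbf{Case II.} The upper end is complete and the lower end is not clean. By the claims, the lower end is sparse and $k=o(h)$. We show that
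\begin{equation}\label{caseII}
s\ge2k\qquad\text{and}\qquad|(r-1)\wedge A_p|=O(n_p).
\end{equation}
This is clear if $n_p=\Omega(h)$. If $n_p=o(h)$, then $w:=h-n_{p+1}=o(h)$. By~\eqref{Ze} and Lemma~\ref{dense}, $Z_e$ is full for $2\le e\le D$. So $Z_1$ is not full, which gives $n_p-1\le|(r-1)\wedge A_p|\le w$. Also $N\ge D$ and $|Z_1|\ge h-w$, so by~\eqref{hole},
\[kl+k>|S|\ge hD-w\ge kl-ks+(k-1)w.\]
Thus $(k-1)(r+s-1)\le(k-1)w<k(s+1)$, and~\eqref{caseII} follows.

By~\eqref{caseII} and Lemma~\ref{periodic}, a subgroup of $H$ of order greater than $k$ stabilizes $Z_e$ for every $e\le C_2$. It therefore stabilizes $S$, so this case does not occur.\medskip

\textbf{Case III.} Neither end is complete. Put $\rho=\min\{r,s\}$ and $\rho'=\min\{r',s'\}$. If the lower end is dense, then $\rho\le2$ by Claim 1 and Lemma~\ref{dense}, and likewise at the upper end. Let $\chi=1$ if $p<q$ and $\chi=0$ otherwise, and put
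\[\Theta=(h-n_{p-1})u+(h-n_p)(u+\chi k)-rs.\]
Define $\Theta'$ in the same way at the upper end. By~\eqref{trap} and~\eqref{tight},
\begin{equation}\label{theta}
\Theta+\Theta'\le2(hD-kl)\le O(h).
\end{equation}
At a sparse end, $\Theta\ge r(h-2n_p)+r^2$. At a dense end $\Theta\ge-2h$, and if $r\le2$ then $\Theta\ge(h-u)u-2h$. In particular, $\Theta$ and $\Theta'$ are at least $-o(kh)$, so by~\eqref{theta} both are $o(kh)$.

Suppose $k=o(h)$. A dense end would have $r\le2$, and so $\Theta=\Omega(kh)$. The same estimate holds at a sparse end with $n_p=o(h)$. Hence both ends are sparse and $n_p,n_q=\Omega(h)$. Lemma~\ref{periodic}, applied to $A_p$ and $A_q$, gives two subgroups of bounded index in $H$ whose intersection stabilizes $S$. This contradicts $d<k$.

So $h=O(k)$. A sparse end would now have $\Theta=\Omega(kh)$, so both ends are dense and clean. By~\eqref{trap} and~\eqref{wt}, $n_p$ and $n_q$ are $h-O(1)$. Furthermore $h\le k+O(1)$. This follows from $n_p\le k+2$ if $s\le2$, and from $(h-u)u\le O(h)$ if $r\le2$.

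The sets $Z_1,\dots,Z_{D-1}$ are full, so $N\ge D$. The rest of $S$ is $Z_0\cup Z_D$, and it contains no coset of $H$. Each of $Z_0$ and $Z_D$ either is a single point or misses $O(1)$ elements of its coset. Hence $d=O(1)$, and
\[|S|\ge h(D-1)+\max\{d,|Z_0|,|Z_D|\}.\]
By symmetry we may assume $\rho\ge\rho'$.

\emph{Suppose $\rho=0$.} Then $s=s'=0$, so $p<q$ and $n_p,n_q\le k$. By~\eqref{theta}, $hD\ge kl+k(h-k)_+$. Hence $\Delta(A,k)\le h-k(h-k)_+\le k$, and (b) holds.

\emph{Suppose $\rho=1$.} Then $|S|\ge hD-O(1)$. Since $Z_0$ is not full we have $n_p<h$, and similarly $n_q<h$ if $\rho'=1$. If $r=1$ or $r'=1$, then~\eqref{piv} at that end gives $hD\ge kl-h+k-1\ge kl-O(1)$. Otherwise $s,s'\le1$. Then $p<q$, since $p=q$ would give $r'=k-v\le s$. So $\Theta,\Theta'\ge0$ and $hD\ge kl$. In either case $\Delta(A,k)=O(1)$, and (b) holds.

\emph{Suppose $\rho=2$.} By Lemma~\ref{dense}, $H$ is an elementary $2$-group and $|Z_0|=h-1$. So $d=1$ and $|S|\ge hD-1$. If $s\le k$, then $hD\ge kl-2k$ by~\eqref{piv}. If $s>k$, then $r=2$ and $h\ge k+3$. In that case $\Theta+\Theta'\ge5(k-2)-4h\ge0$, so $hD\ge kl$. In either case $\Delta(A,k)\le2k+2$, and (c) holds.
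\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
$(i)$ Put $d_0=\max\{k_1,d_1\}+2$. By Lemma~\ref{large}, it suffices to show that $\Delta(A,k)\le0$ whenever $d\ge d_0$. A counterexample with $|A|$ minimal has $\min\{k,l\}>d\ge k_1$. Only alternative (a) of Proposition~\ref{red} can hold, and it gives a smaller counterexample.

Thus every pair with positive defect has $d<d_0$. Recall also that $\Delta(A,k)\le|A|^2$, so a set with large defect is large. We take $C$ large in terms of $d_0$ and $k_1$.\medskip

$(ii)$ Since $\Lambda(k,l)\ge2n/5$, a counterexample satisfies $\Delta(A,k)>\max\{\Lambda(k,l),2C/5\}$. Among all pairs satisfying this inequality, choose one with $|A|$ minimal and $k\le l$. Then $A$ is large, so $k\ge k_1$ by Lemma~\ref{large} and Proposition~\ref{bounded}. Hence (a) holds, and the set $B$ is also large.

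If $s\le k$ or $r=k$, then $\Lambda(r,s)\le\Lambda(k,l)$. If $r<k<s$, then $\Lambda(r,s)\le\Lambda(k,l)+2(k-r)$, while $\Delta(B,r)\ge\Delta(A,k)+2(k-r)$. In both cases $(B,r)$ contradicts minimality.\medskip

$(iii)$ Call a pair $(A,k)$ in $G$ \emph{bad} if $\Delta(A,k)>\max\{C,\min\{k,l\}\}$ and, in addition, either $\min\{k,l\}\ge k_1$ or $\Delta(A,k)\ge|A|/2$. Any counterexample is bad. Choose a bad pair with $|A|$ minimal and $k\le l$. As before, Lemma~\ref{large} and Proposition~\ref{bounded} give $k\ge k_1$. So (a) holds, and $\Delta(B,r)>\max\{C,k\}$.

If $s\le k$, then $\Delta(B,r)>k\ge|B|/2$. If $r=k<s$, then $\min\{r,s\}\ge k_1$. If $r<k<s$, then $\Delta(B,r)\ge\frac34|B|-d\ge|B|/2$. In each case $(B,r)$ is bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
$(i)$ If $d\ge n$ and $k\wedge A$ is not a coset, then $|k\wedge A|\ge2n$. Suppose that $\min\{k,C\}\le d<n$. The quantity $F_d(k,l)/d$ is the value of $D_k$ for the construction preceding~\eqref{defF}, so for fixed $n$ it is non-decreasing in $k\le n/2$. For $k=3$, \eqref{Fsmall} is at least $2n-2$. So Theorem~\ref{main}(i) suffices. Finally, suppose that $d<\min\{k,C\}$. Then Theorem~\ref{main}(ii) gives at least $2n-3$ when $k=3$, and at least $3n-O(1)$ when $k\ge4$.

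$(ii)$ The construction preceding~\eqref{defF} gives the upper bound, and Theorem~\ref{main}(iii) gives the lower bound. For the last assertion, we have $|k\wedge A|\ge\mu$ if $d\ge C$, and $|k\wedge A|\ge kl-C^2-k\ge k(l-2)$ otherwise.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{main}(ii) covers every $k$ and every abelian group, but only sets larger than a constant, which we have not computed. Part (iii) requires $k$ itself to be large. For fixed $k$, Proposition~\ref{bounded} bounds the defect in those groups only by $o(n)$.

There is a reason for this difference. Let $B$ be a set of at least $k$ elements in a group $H$ of odd order greater than $k$. Then $A=(B\times\{0\})\cup(H\times\{1\})\ssq H\times\ZZ$ satisfies $\Delta(A,k)=\Delta(B,k)$, and $H$ may be enlarged at will. So proving (iii) for one fixed $k$ and all large sets would also settle it for all small sets in groups of odd order.

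\begin{problem}
Do parts (ii) and (iii) of Theorem~\ref{main} hold without the assumptions $|A|\ge C$ and $k\ge C$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{ANR} N. Alon, M. B. Nathanson and I. Z. Ruzsa, The polynomial method and restricted sums of congruence classes, \emph{J. Number Theory} 56 (1996), 404--417.
\bibitem{Baj} B. Bajnok, On the minimum size of restricted sumsets in cyclic groups, arXiv:1305.2141.
\bibitem{CH} B. Chen and J. Huang, Critical numbers for restricted sumsets: rigidity and collapse in finite abelian groups, arXiv:2602.10402.
\bibitem{DGM} M. DeVos, L. Goddyn and B. Mohar, A generalization of Kneser's addition theorem, \emph{Adv. Math.} 220 (2009), 1531--1548.
\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar and R. \v S\'amal, A quadratic lower bound for subset sums, \emph{Acta Arith.} 129 (2007), 187--195.
\bibitem{DH} J. A. Dias da Silva and Y. O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, \emph{Bull. London Math. Soc.} 26 (1994), 140--146.
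\bibitem{DP} S. Du and H. Pan, The restricted sumsets in finite abelian groups, arXiv:2403.03549.
\bibitem{EH} P. Erd\H os and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.
\bibitem{GGH} B. Girard, S. Griffiths and Y. O. Hamidoune, $k$-sums in abelian groups, \emph{Combin. Probab. Comput.} 21 (2012), 582--596.
\bibitem{HR} D. Han and Y. Ren, When do restricted sumsets cover a finite abelian group?, arXiv:2610.14496.
\bibitem{Ols} J. E. Olson, An addition theorem modulo $p$, \emph{J. Combin. Theory} 5 (1968), 45--52.
\bibitem{San} T. Sanders, Three-term arithmetic progressions and sumsets, arXiv:math/0611304.
\bibitem{Sch} T. Schoen, The cardinality of restricted sumsets, \emph{J. Number Theory} 96 (2002), 48--54.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{TVJ} T. Tao and V. Vu, John-type theorems for generalized arithmetic progressions and iterated sumsets, \emph{Adv. Math.} 219 (2008), 428--449; arXiv:math/0701005.
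\bibitem{Wang} Y. Wang, On three conjectures of Lev on restricted sumsets, arXiv:2612.06900.
\end{thebibliography}

\end{document}
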